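\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\def\bfp{\mathbf{p}}
\def\bfq{\mathbf{q}}
\def\bfr{\mathbf{r}}
\def\bfx{\mathbf{x}}
\def\bfy{\mathbf{y}}
\def\bfz{\mathbf{z}}
\def\CCC{\mathcal{C}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\Kb{\overline{K}}
\def\tO{\widetilde{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{frontmatter}

\title{Detecting Projective Equivalences of Rational Curves\\ in Deterministic Quasi-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two curves in projective $n$-space, given by rational parametrizations of degree at most $m$ over a field of characteristic zero. We show that all projective equivalences between them can be computed deterministically with $\tO(n^4m)$ field operations. In fixed dimension this is the size of the input, up to logarithmic factors, and the same bound holds for every fixed algebraic group of projectivities. The parametrizations need not be proper or generic, and no factorization into irreducibles is used. A finite set of equivalences is returned as one univariate polynomial with one root for each equivalence. For isometries of real curves, all of these roots are real. The method rests on a deterministic quasi-linear algorithm for L\"uroth's theorem, which also decides whether two parametrizations define the same curve.
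\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}
\noindent Deciding whether two curves differ only by a transformation of the ambient space is a basic task in Geometric Design and Computer Vision. The relevant transformations may be isometries, similarities, affine maps or projectivities. When the two curves coincide, one is asking for their symmetries. We study the exact version of this problem for rational curves.

Alc\'azar, Hermoso and Muntingh \cite{AHM14} reduce the detection of Euclidean symmetries of a properly parametrized curve to a univariate polynomial $P(b)$, whose admissible real roots yield the symmetries. Their main theorem covers plane rotations, involutions of the plane and of space, and Pythagorean-hodograph curves. In \cite{AHM15} the same authors find all symmetries of space curves, from the gcd of two bivariate polynomials built from the curvature and torsion. They treat similarities in \cite{AHM18}.

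Larger groups have been considered since. Hauer and J\"uttler \cite{HJ} compute projective and affine equivalences in any dimension by solving a polynomial system. Bizzarri, L\'avi\v{c}ka and Vr\v{s}ek \cite{BLV} obtain candidates from the stall points of the curves, using Gr\"obner bases, and then test each candidate. The bivariate approach was extended to projective equivalences of space curves in \cite{GCSA}, and to affine equivalences in any dimension in \cite{ACG}. For curves of degree $m$, these general methods either solve a polynomial system or work with bivariate polynomials having on the order of $m^2$ coefficients. For the related problem of equivalence of binary forms, Lercier, Ritzenthaler and Sijsling \cite{LRS} produce candidates in quasi-linear time. Generically there is at most one, but otherwise the candidates have to be checked in turn.

Here we extend the main theorem of \cite{AHM14} to projective equivalences between two curves, in any dimension and over any field of characteristic zero, and we drop the properness assumption. We compute the polynomial $P(b)$, free of spurious roots, with a number of field operations that is quasi-linear in $m$ for every input (Theorem~\ref{th:main}). To our knowledge, no deterministic subquadratic bound was known for projective equivalence, even for plane curves.

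The reduction we use is classical. Differential invariants map each curve to a \emph{signature} curve, and equivalent curves have equal signatures. The idea goes back to Cartan; see \cite{COSTH}, and see \cite{BO,KRV} for algebraic versions, where the degree of the signature map counts the symmetries. Our projective invariants are a variant of those of Wilczynski \cite{Wil}. What remains is to compare two parametrizations of the signature, which are improper when symmetries are present. Sederberg's method \cite{Sed}, analyzed by Ch\`eze \cite{Cheze}, removes improperness in quasi-linear time, but it needs parameter values that avoid the singular points. Since there can be quadratically many bad values, they are chosen at random.

Our new ingredient replaces this random choice. Given a function of degree $D$ on the parameter line that factors through the curve, we inspect $O(m/D)$ of its fibers. Either the function is already a proper parameter, or a partial fraction supported on one of these fibers gives another such function, of degree at most $D/2$. This step does not depend on the parametrization, so it can be performed on two parametrizations side by side.

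\section{Equivalences and parametrizations of rational curves}\label{sec:generalities}
\noindent Let $K$ be a field of characteristic zero and $\Kb$ an algebraically closed field containing it. Points, roots and curves are taken over $\Kb$. The degree of a rational function is the larger of the degrees of its numerator and denominator, in lowest terms.

An \emph{operation} is an arithmetic operation or a zero test in $K$, and $\tO$ hides logarithmic factors. All our algorithms are deterministic. For polynomials of degree $O(N)$, the following tasks take $\tO(N)$ operations \cite[Chapters 5 and 8--11]{GG}: multiplication, division, extended gcd, evaluation at $O(N)$ points, polynomial and rational interpolation, and simultaneous reduction modulo polynomials of total degree $O(N)$. By divide and conquer, so does the composition of two rational functions whose degrees have product $O(N)$. Evaluating at $0,1,2,\ldots$, we can also find at this cost $O(N)$ integers that avoid the roots of a nonzero polynomial of degree $O(N)$.

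A \emph{parametrization} of a curve in $\PP^n$ is a vector $\bfp=(p_0,\ldots,p_n)^T\in K[t]^{n+1}$ with $\gcd(p_0,\ldots,p_n)=1$, and its degree is $\max_i\deg p_i$. We also use affine parametrizations, such as $\bfx=(p_1/p_0,\ldots,p_n/p_0)$. The curve is the Zariski closure of the image, and it is \emph{nondegenerate} if it lies in no hyperplane. The parametrization is \emph{proper} if its affine coordinates generate the field $\Kb(t)$. It then has a rational inverse defined over $K$. By L\"uroth's theorem, every rational curve has a proper parametrization $\bfz$. Any other parametrization is $\bfz\circ u$ for a rational function $u$, and it is proper exactly when $\deg u=1$ \cite{SWPD}.

An \emph{equivalence} from $\CCC_1$ to $\CCC_2$ is an element $M\in\PGL_{n+1}(\Kb)$ with $M(\CCC_1)=\CCC_2$. Suppose that the curves are nondegenerate, with proper parametrizations $\bfp,\bfq$. By the facts just recalled, $M$ is an equivalence if and only if $\bfp,\bfq$ have the same degree $m$ and, after scaling $M$,
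\begin{equation}\label{eq:fundam}
M\bfp(t)=(ct+d)^m\,\bfq\big(\varphi(t)\big),\qquad \varphi(t)=\frac{at+b}{ct+d},
\end{equation}
for some M\"obius transformation $\varphi$; see \cite{AHM14,HJ}. Each of $M$ and $\varphi$ determines the other.

The rest of this section shows how to compare two parametrizations. For $f,g\in\Kb(t)$, with $f$ nonconstant, put
\begin{align*}
\delta(f,g)&:=\sum_{\alpha\in\PP^1:\ f(\alpha)=g(\alpha)=0}\min(\ord_\alpha f,\ord_\alpha g),\\
Z(f,g)&:=\{\alpha\in\PP^1:\ 0<\ord_\alpha f\le\ord_\alpha g\},
\end{align*}
where $\ord_\alpha 0=\infty$. Define $T=T(f,g)\in\Kb(t)$ by three conditions:
\begin{itemize}
\item[(T1)] $T$ has no poles outside $Z(f,g)$;
\item[(T2)] $T-1/f$ has no poles in $Z(f,g)$;
\item[(T3)] the values of $T$ at the poles of $f$, counted with multiplicity, add up to zero.
\end{itemize}
Partial fractions give a function satisfying (T1) and (T2). It is unique up to an additive constant, and (T3) fixes this constant because the characteristic is zero.

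\begin{lemma}\label{lem:T}
The function $T(f,g)$ has the following properties.
\begin{itemize}
\item[(i)] $T(f\circ u,g\circ u)=T(f,g)\circ u$ for every nonconstant $u\in\Kb(t)$.
\item[(ii)] $\deg T(f,g)\le\delta(f,g)\le\deg f$. If $f$ has a simple zero at which $g$ vanishes, then $T(f,g)$ is nonconstant.
\item[(iii)] If $f,g\in K(t)$ have degree at most $N$ and $f(\infty)\ne0$, then $T(f,g)$ lies in $K(t)$ and can be computed with $\tO(N)$ operations.
\end{itemize}
\end{lemma}

\begin{proof}
(i): At any point, composition with $u$ multiplies the orders of $f$ and $g$ by the same ramification index. Hence $Z(f\circ u,g\circ u)=u^{-1}(Z(f,g))$, and $T(f,g)\circ u$ satisfies (T1) and (T2). The sum in (T3) is multiplied by $\deg u$, so it remains zero.

(ii): The poles of $T(f,g)$ are the points $\alpha\in Z(f,g)$, with orders $\ord_\alpha f=\min(\ord_\alpha f,\ord_\alpha g)$. A simple zero of $f$ at which $g$ vanishes belongs to $Z(f,g)$.

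(iii): Write $f=A/B$ in lowest terms, and let $G$ be the numerator of $g$. All zeros of $f$ are finite, and those outside $Z(f,g)$ are the roots of $R:=A/\gcd(A,G)$. Using repeated squaring modulo $A$, compute
\[
A_2:=\gcd(A,R^N),\qquad A_1:=A/A_2,\qquad B_1:=BA_2^{-1}\bmod A_1 .
\]
Then $B_1/A_1$ satisfies (T1) and (T2), and it vanishes at infinity. Let $S:=B_1A_1^{-1}\bmod B$. The sum of the values of $B_1/A_1$ at the poles of $f$ equals the sum of the finite residues of $SB'/B$. This is the coefficient $\tau$ of $t^{-1}$ in the expansion of $SB'/B$ at infinity, which is found by one division. Thus $T(f,g)=B_1/A_1-\tau/\deg f$.
\end{proof}

The next lemma limits the number of fibers that we need to inspect.

\begin{lemma}\label{lem:halving}
Let $f,v\in\Kb(t)$ be nonconstant, with $\deg f\le N$, $\deg v=D$ and $f\notin\Kb(v)$. Then at most $16N/D$ pairs $(\xi,\zeta)\in\Kb^2$ satisfy $\delta(f-\xi,v-\zeta)>D/2$.
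\end{lemma}

\begin{proof}
Write $(f,v)=(f_0,v_0)\circ u$ with $(f_0,v_0)$ proper, and let $e=\deg u$. Then $N_0:=\deg f_0\le N/e$. Moreover $D_0:=\deg v_0=D/e$ is at least $2$, since otherwise $f\in\Kb(u)=\Kb(v)$.

The map $(f_0,v_0)$ is the normalization of an irreducible curve $\Gamma\subset\PP^1\times\PP^1$ of arithmetic genus $(N_0-1)(D_0-1)$. By the genus formula \cite[V.1.5.2 and V.3.9.2]{Har}, the multiplicities $r$ of the points of $\Gamma$ satisfy
\[
\sum \frac{r(r-1)}{2}\le (N_0-1)(D_0-1).
\]
The multiplicity at $(\xi,\zeta)$ is the sum of the multiplicities of the branches through this point, namely
\[
r=\delta(f_0-\xi,v_0-\zeta)=\delta(f-\xi,v-\zeta)/e .
\]
For a pair as in the statement we get $r>D_0/2\ge1$. Hence $r\ge2$ and $r(r-1)/2\ge r^2/4>D_0^2/16$. The number of such pairs is therefore at most $16N_0/D_0\le16N/D$.
\end{proof}

\begin{theorem}\label{th:compare}
Let $\bfx,\bfy\in K(t)^s$ have components of degree at most $N$, with $\bfx$ nonconstant. With $\tO(sN)$ operations one can
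\begin{itemize}
\item[(i)] compute $v\in K(t)$ and a proper $\bfz\in K(t)^s$ such that $\bfx=\bfz\circ v$;
\item[(ii)] decide whether $\bfy$ parametrizes the same curve as $\bfx$, and if so compute $w\in K(t)$ such that $\bfy=\bfz\circ w$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $y_i$ is nonconstant whenever $x_i$ is. Otherwise the curves differ, and we replace $\bfy$ by $\bfx$ in order to obtain (i). Number the components so that $x_1$ is nonconstant, and start with $v:=x_1$ and $w:=y_1$.

\emph{One round.} Let $D=\deg v$ and $k=\lfloor16N/D\rfloor+1$. For each nonconstant $x_i$, choose integers $t_1,\ldots,t_k$ such that
\begin{itemize}
\item[(a)] $\xi_j:=x_i(t_j)$ and $\zeta_j:=v(t_j)$ are finite, $x_i'(t_j)\ne0$, and $\xi_j\notin\{x_i(\infty),y_i(\infty)\}$;
\item[(b)] $\zeta_1,\ldots,\zeta_k$ are distinct.
\end{itemize}
Compute the numbers $\delta(x_i-\xi_j,v-\zeta_j)$. If all of them exceed $D/2$, for all $i$, stop. Otherwise take one pair $i,j$ for which this number is at most $D/2$, replace
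\begin{equation}\label{eq:step}
v\ \text{ by }\ T(x_i-\xi_j,\,v-\zeta_j),\qquad w\ \text{ by }\ T(y_i-\xi_j,\,w-\zeta_j),
\end{equation}
and begin a new round. By Lemma~\ref{lem:T}(ii), the new $v$ is nonconstant of degree at most $D/2$, and the new $w$ has degree at most $N$. So there are at most $1+\log_2N$ rounds.

\emph{Cost of a round.} Fix $i$. Condition (a) excludes the roots of a nonzero polynomial of degree $O(N)$. On any $kD=O(N)$ of the remaining integers, $v$ takes at least $k$ different values. To delete repeated values from this list, treat its two halves recursively, and then evaluate on the second half the polynomial whose roots form the first half. Thus the $t_j$ are found with $\tO(N)$ operations.

Since $x_i(\infty)\ne\xi_j$, the number $\delta(x_i-\xi_j,v-\zeta_j)$ is the degree of the gcd of the two numerators. The numerators of the $k$ functions $v-\zeta_j$ have total degree $O(N)$. We reduce the numerator and denominator of $x_i$ modulo all of them at once, and then compute $k$ gcds in degree at most $D$. This again takes $\tO(N)$ operations. By Lemma~\ref{lem:T}(iii) so does \eqref{eq:step}, and a round costs $\tO(sN)$.

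\emph{Correctness.} Fix a proper parametrization $\bfz^\circ$ over $\Kb$ with $\bfx=\bfz^\circ\circ u$. We claim that at every stage there is $h\in\Kb(t)$ such that
\begin{equation}\label{eq:invariant}
v=h\circ u,\qquad\text{and}\qquad w=h\circ\tilde u\quad\text{if}\quad\bfy=\bfz^\circ\circ\tilde u .
\end{equation}
Initially $h=z_1^\circ$. By Lemma~\ref{lem:T}(i), step \eqref{eq:step} preserves \eqref{eq:invariant}, with $h$ replaced by $T(z_i^\circ-\xi_j,h-\zeta_j)$.

When the algorithm stops, Lemma~\ref{lem:halving} shows that every $x_i$ lies in $\Kb(v)$, say $\bfx=\bfz\circ v$. Then $\bfz\circ h=\bfz^\circ$ by \eqref{eq:invariant}. As $\bfz^\circ$ is proper, $h$ has degree one and $\bfz$ is proper. The function $z_i$ has degree $e_i=(\deg x_i)/D$. We recover it by rational interpolation from $2e_i+1$ pairs of finite values $(v(t_j),x_i(t_j))$ with distinct $v(t_j)$, found as above. In particular $z_i\in K(t)$, which proves (i).

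If $\bfy$ parametrizes the same curve, then $\bfy=\bfz^\circ\circ\tilde u$ for some $\tilde u$, and \eqref{eq:invariant} gives $\bfy=\bfz\circ w$. Conversely, if $w$ is nonconstant and $\bfy=\bfz\circ w$, then the curves agree. To test this, first check that $w$ is nonconstant and that $\deg z_i\cdot\deg w=\deg y_i$ for all $i$. The compositions $z_i\circ w$ then cost $\tO(sN)$ in total.
\end{proof}

\section{Determining equivalences of rational curves}\label{sec:determine}
\noindent Let $\CCC_1,\CCC_2\subset\PP^n$ be given by parametrizations $\bfp,\bfq$ over $K$ of degree at most $m$. We first make both proper, by applying Theorem~\ref{th:compare}(i) and clearing denominators. This costs $\tO(nm)$. If the resulting degrees differ, there is no equivalence. From now on $\bfp,\bfq$ denote the proper parametrizations, and in the proofs $m$ denotes their common degree.

As in \cite{AHM14}, we express everything in terms of a single unknown $b$. For nondegenerate curves, a \emph{univariate description} of a finite set of equivalences consists of an integer $t_0$, a squarefree polynomial $P\in K[b]$, and elements $\Delta(b),c(b)$ and a matrix $M(b)$ over $K[b]/(P)$. We require that $b\mapsto M(b)$ be a bijection from the roots of $P$ onto the set, and that the M\"obius transformation of $M(b)$ be
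\begin{equation}\label{eq:phib}
\varphi_b(t)=b+\frac{\Delta(b)(t-t_0)}{1+c(b)(t-t_0)} .
\end{equation}
The empty set is described by $P=1$.

For a field $L$ with $K\subset L\subset\Kb$, the equivalence $M(b)$ is defined over $L$ if and only if $b\in L$. Indeed, if it is defined over $L$, then so are $\varphi_b=\bfq^{-1}\circ M(b)\circ\bfp$ and $b=\varphi_b(t_0)$. In particular, real equivalences correspond to real roots.

Our main result is the following. Its proof occupies Sections~\ref{sec:marked}--\ref{sec:groups}.

\begin{theorem}\label{th:main}
Let $\CCC_1,\CCC_2\subset\PP^n$, $n\ge2$, be nondegenerate curves given by parametrizations over $K$ of degree at most $m$, not necessarily proper.
\begin{itemize}
\item[(i)] All equivalences from $\CCC_1$ to $\CCC_2$ can be determined with $\tO(n^4m)$ operations. If there are finitely many, the output is a univariate description. Otherwise it consists of the explicit families \eqref{eq:normal} or \eqref{eq:monomial}, defined over an extension of $K$ by at most two square roots.
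\item[(ii)] Suppose that $K\subset\RR$, and view the curves in the Euclidean space $\RR^n\subset\PP^n$. With $\tO(n^4m)$ operations one can decide whether they are congruent, and whether $\CCC_1$ has finitely many Euclidean symmetries. If it has, one obtains a univariate description of the isometries from $\CCC_1$ to $\CCC_2$. All roots of its polynomial $P$ are real, so the number of isometries is $\deg P$.
\item[(iii)] Fix $n$ and an algebraic subgroup $H\subset\PGL_{n+1}$ defined over $K$. The equivalences belonging to $H$ can be determined with $\tO(m)$ operations. This also holds for degenerate curves, if equivalences that agree on $\CCC_1$ are identified.
\end{itemize}
\end{theorem}

We shall use the Wronskian $W_\bfp:=\det(\bfp,\bfp',\ldots,\bfp^{(n)})$, which is nonzero for a nondegenerate curve. For a constant matrix $M$, a function $\mu$ and a change of parameter $\psi$, the chain rule gives
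\begin{equation}\label{eq:wronskian}
W_{\mu M(\bfq\circ\psi)}=\det(M)\,\mu^{n+1}\,(\psi')^{n(n+1)/2}\,(W_\bfq\circ\psi).
\end{equation}

\subsection{Marked curves}\label{sec:marked}
\noindent A \emph{marking} is a pair $(I,I^*)$ of functions in $K(t)$, with $I$ nonconstant. Given markings $(I,I^*)$ for $\bfp$ and $(J,J^*)$ for $\bfq$, we call an equivalence \emph{marked} if its M\"obius transformation satisfies $J\circ\varphi=I$ and $J^*\circ\varphi=I^*$. The second function is needed only in Corollary~\ref{cor:forms}, and elsewhere we take $I^*=J^*=0$. In this subsection $n=1$ is allowed.

To $\bfp$ and $I$ we attach the operator
\begin{equation}\label{eq:nabla}
\nabla f:=\frac{f'-\lambda f}{I'},\qquad \lambda:=\frac{1}{n+1}\frac{W_\bfp'}{W_\bfp}-\frac n2\,\frac{I''}{I'} .
\end{equation}
The vector $\nabla^j\bfp$ is $\bfp^{(j)}/(I')^j$ plus a combination of lower derivatives. Since $W_\bfp\ne0$, there are unique functions $\kappa_0,\ldots,\kappa_n$ such that
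\begin{equation}\label{eq:ode}
\nabla^{n+1}\bfp=\kappa_0\,\bfp+\kappa_1\nabla\bfp+\cdots+\kappa_n\nabla^n\bfp .
\end{equation}
The \emph{signature} is $\sigma_\bfp:=(I,I^*,\kappa_0,\ldots,\kappa_n)\in K(t)^{n+3}$. We define $\sigma_\bfq$ in the same way from $\bfq$ and $(J,J^*)$.

\begin{lemma}\label{lem:signature}
Let $t_1\in\Kb$. A nonconstant series $\psi\in\Kb[[t-t_1]]$ satisfies $\sigma_\bfq\circ\psi=\sigma_\bfp$ if and only if it is the expansion of the M\"obius transformation of a marked equivalence.
\end{lemma}

\begin{proof}
Let $\FF$ be the field of Puiseux series in $t-t_1$. It is algebraically closed, and its field of constants is $\Kb$. Definitions \eqref{eq:nabla} and \eqref{eq:ode} make sense over $\FF$. For $0\ne\mu\in\FF$, let $\tilde\lambda,\tilde\nabla,\tilde\kappa_j$ be attached to $\tilde\bfp:=\mu\,(\bfq\circ\psi)$ and $J\circ\psi$. Let $\lambda_\bfq,\nabla_\bfq,\kappa_{\bfq,j}$ be attached to $\bfq$ and $J$. When \eqref{eq:wronskian} is substituted in \eqref{eq:nabla}, the terms in $\psi''/\psi'$ cancel, and we obtain
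\[
\tilde\lambda=\frac{\mu'}{\mu}+\psi'\,(\lambda_\bfq\circ\psi),\qquad
\tilde\nabla\big(\mu\,(f\circ\psi)\big)=\mu\,\big((\nabla_\bfq f)\circ\psi\big).
\]
It follows that
\begin{equation}\label{eq:kappa}
\tilde\kappa_j=\kappa_{\bfq,j}\circ\psi,\qquad j=0,\ldots,n.
\end{equation}

``$\Longleftarrow$'': By \eqref{eq:fundam}, we have $\tilde\bfp=M\bfp$ for a suitable $\mu$, and $J\circ\psi=I$. A constant matrix changes neither $\lambda$ nor the $\kappa_j$. So $\tilde\kappa_j=\kappa_j$, and the claim follows from \eqref{eq:kappa}.

``$\Longrightarrow$'': By \eqref{eq:wronskian}, we can choose $\mu\in\FF$ such that $W_{\tilde\bfp}=W_\bfp$. Since $J\circ\psi=I$, we get $\tilde\nabla=\nabla$, and \eqref{eq:kappa} gives $\tilde\kappa_j=\kappa_j$. The components of $\bfp$ and those of $\tilde\bfp$ are therefore two bases of the solution space of one linear differential equation of order $n+1$. Hence
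\[
M\bfp=\mu\,(\bfq\circ\psi)
\]
for an invertible matrix $M$ over $\Kb$. Every form that vanishes on $\CCC_2$ then vanishes on $M\bfp$. Thus $M(\CCC_1)\subset\CCC_2$, and equality holds because $\CCC_2$ is an irreducible curve. Let $\varphi$ be the M\"obius transformation of $M$. The two embeddings $f\mapsto f\circ\varphi$ and $f\mapsto f\circ\psi$ of $\Kb(t)$ into $\FF$ agree on the ratios $q_i/q_0$. These generate $\Kb(t)$, so $\varphi=\psi$. The first two components of the signatures show that $M$ is marked.
\end{proof}

\begin{proposition}\label{prop:marked}
Let $\bfp,\bfq$ be proper parametrizations of degree $m$ of nondegenerate curves in $\PP^n$. Suppose that they have markings of degree at most $\ell$, where $\ell\ge nm$. Then there are at most $\ell$ marked equivalences, and a univariate description of them can be computed with $\tO(n^3\ell)$ operations.
\end{proposition}

\begin{proof}
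\emph{The signatures.} By Cramer's rule, $\bfp^{(n+1)}=\sum_{i=0}^n(W_i/W_\bfp)\,\bfp^{(i)}$, where $W_\bfp$ and the $W_i$ are polynomials of degree at most $(n+1)m$. Evaluate the derivatives of $\bfp$ at $2(n+1)m+1$ integers. At least $(n+1)m+1$ of these are not roots of $W_\bfp$. Gaussian elimination at each point, followed by interpolation, gives $W_\bfp$ and the $W_i$ with $\tO(n^4m)$ operations.

Since $d/dt=I'\nabla+\lambda$, we have $(d/dt)^i=\sum_{j=0}^ie_{ij}\nabla^j$, where
\[
e_{00}=1,\qquad e_{i+1,j}=e_{ij}'+\lambda e_{ij}+I'e_{i,j-1},
\]
and $e_{ij}=0$ unless $0\le j\le i$. Consequently
\[
\kappa_j=\frac{1}{(I')^{n+1}}\Big(\sum_{i=j}^n\frac{W_i}{W_\bfp}\,e_{ij}-e_{n+1,j}\Big).
\]
The functions $\lambda$ and $I'$ have degree $O(\ell)$. If $E$ is their least common denominator, then by induction $E^ie_{ij}$ is a polynomial of degree $O(i\ell)$. Hence the $\kappa_j$ have degree $O(n\ell)$, and they are found with $O(n^2)$ operations on polynomials of this degree. So $\sigma_\bfp$, and likewise $\sigma_\bfq$, costs $\tO(n^3\ell)$.

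\emph{The polynomial $P$.} Apply Theorem~\ref{th:compare} to $\sigma_\bfp$ and $\sigma_\bfq$, at a cost of $\tO(n^2\ell)$. If they parametrize different curves, then there is no marked equivalence by Lemma~\ref{lem:signature}. Otherwise we obtain
\[
\sigma_\bfp=\bfz\circ v,\qquad\sigma_\bfq=\bfz\circ w,
\]
with $\bfz$ proper. The first components show that $\deg v,\deg w\le\ell$. Because $\bfz$ has a rational inverse, the condition in Lemma~\ref{lem:signature} is equivalent to
\begin{equation}\label{eq:wv}
w\circ\psi=v .
\end{equation}
For a general $t_1\in\Kb$, the value $v(t_1)$ is finite and has $\deg w$ distinct finite preimages under $w$. By the formal implicit function theorem, each preimage is the constant term of a solution $\psi$ of \eqref{eq:wv}. Thus there are at least $\deg w$ marked equivalences.

Choose an integer $t_0$ such that $I(t_0)$ is finite, $I'(t_0)\ne0$, $W_\bfp(t_0)\ne0$, and $v(t_0)\notin\{\infty,w(\infty)\}$. This excludes $O(\ell)$ values. Define
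\begin{equation}\label{eq:P}
P(b):=\text{the numerator of }\ w(b)-v(t_0),
\end{equation}
so that $\deg P=\deg w$. Let $\varphi$ belong to a marked equivalence, and put $b=\varphi(t_0)$. By \eqref{eq:wv} we have $w(b)=v(t_0)$, so $b$ is finite and $P(b)=0$. Hence $\varphi$ has the form \eqref{eq:phib}, with $\Delta=\varphi'(t_0)$ and $-2c\Delta=\varphi''(t_0)$. From $J\circ\varphi=I$ we see that $J(b)$ is finite and $J'(b)\ne0$. Differentiating this identity twice at $t_0$ gives
\begin{equation}\label{eq:Deltac}
\Delta=\frac{I'(t_0)}{J'(b)},\qquad
c=\frac12\left(\frac{J''(b)}{J'(b)}\,\Delta-\frac{I''(t_0)}{I'(t_0)}\right).
\end{equation}
(This is the calculation used for plane rotations in \cite[\S3.4]{AHM14}, with the markings in place of the complex parametrization.)

So $b$ determines $\varphi$. The map $\varphi\mapsto\varphi(t_0)$ is thus an injection from a set with at least $\deg P$ elements into the set of roots of $P$. It must be a bijection, and $P$ must be squarefree. It also follows that the expressions \eqref{eq:Deltac} are defined at every root of $P$, so they can be reduced modulo $P$.

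\emph{The matrix $M(b)$.} Let $A$ and $B(b)$ be the matrices whose columns are the Taylor coefficients at $t_0$, of orders $0,\ldots,n$, of
\[
\bfp(t)\qquad\text{and}\qquad\big(1+c(b)(t-t_0)\big)^m\,\bfq\big(\varphi_b(t)\big).
\]
The matrix $A$ is invertible because $W_\bfp(t_0)\ne0$, and \eqref{eq:fundam} gives $M(b)=B(b)A^{-1}$. Once the polynomials $q_i^{(j)}(b)$, $0\le i,j\le n$, have been reduced modulo $P$, this takes $O(n^3)$ operations in $K[b]/(P)$. Each of them costs $\tO(\ell)$.
\end{proof}

It remains to find markings that every equivalence respects.

\subsection{The case of at least three stall points}\label{sec:three}
\noindent We regard a nonzero polynomial $F$ of degree at most $N$, where $N\geq1$, as a binary form of degree $N$, with a root of multiplicity $N-\deg F$ at infinity. Its transform under $\varphi$ is $F^\varphi:=(ct+d)^N\,(F\circ\varphi)$. Put
\[
\eta_F:=\frac{F'}{NF},\qquad\rho_F:=\eta_F'+\eta_F^2,\qquad
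\omega_F:=\frac{\rho_F'}{\rho_F}+4\eta_F,\qquad I_F:=\frac{\omega_F^2}{\rho_F},
\]
the last two being defined when $\rho_F\ne0$. Up to a constant factor, $I_F$ is the classical absolute covariant used in \cite{BO}. We include a proof of the two known properties that we need.

\begin{lemma}\label{lem:form}
If $F$ has at least three distinct roots in $\PP^1$, then $I_F$ is defined and nonconstant. Moreover, for every M\"obius transformation $\varphi$,
\begin{equation}\label{eq:covariance}
\rho_{F^\varphi}=(\varphi')^2\,(\rho_F\circ\varphi),\qquad
\omega_{F^\varphi}=\varphi'\,(\omega_F\circ\varphi),\qquad
I_{F^\varphi}=I_F\circ\varphi .
\end{equation}
\end{lemma}

\begin{proof}
At a finite root $\alpha$ of multiplicity $r$, the leading term of $\rho_F$ is $\frac rN(\frac rN-1)(t-\alpha)^{-2}$. Since $0<r<N$, we have $\rho_F\ne0$. With $\gamma=c/(ct+d)$,
\[
\eta_{F^\varphi}=\varphi'\,(\eta_F\circ\varphi)+\gamma,\qquad\varphi''=-2\gamma\varphi',\qquad\gamma'=-\gamma^2,
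\]
and \eqref{eq:covariance} follows by substitution.

By \eqref{eq:covariance}, the point at infinity plays no special role. So the quadratic differential $\rho_F\,dt^2$ has a double pole at each of the $k\ge3$ distinct roots of $F$, and no other poles. It therefore has $2k-4>0$ zeros. After a M\"obius transformation, one of these zeros is finite. It is not a root of $F$, so $\eta_F$ is regular there and $\omega_F$ has a simple pole. Then $I_F$ has a pole there as well, and cannot be constant.
\end{proof}

Let $\alpha_0<\cdots<\alpha_n$ be the orders at $0$, and $\beta_0<\cdots<\beta_n$ the degrees, of the nonzero polynomials in the span $V$ of $p_0,\ldots,p_n$. Choose bases of $V$ realizing these numbers. The lowest and highest coefficients of the Wronskian are then nonzero multiples of Vandermonde determinants, so
\begin{equation}\label{eq:orders}
\ord_0W_\bfp=\sum_{i=0}^n(\alpha_i-i),\qquad\deg W_\bfp=\sum_{i=0}^n(\beta_i-i).
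\end{equation}
In particular, we may regard $W_\bfp$ as a form of degree $N:=(n+1)(m-n)$. Its roots in $\PP^1$ are the \emph{stall points}. By \eqref{eq:fundam} and \eqref{eq:wronskian}, the M\"obius transformation of any equivalence makes $W_\bfq^\varphi$ proportional to $W_\bfp$. This observation is the starting point of \cite{BLV}.

We count the distinct stall points of both curves, using the squarefree parts and the degrees of the Wronskians. If the counts differ, there is no equivalence. If they are at least three, Lemma~\ref{lem:form} shows that $I:=I_{W_\bfp}$ and $J:=I_{W_\bfq}$ are nonconstant, and that every equivalence is marked. These functions have degree $O(nm)$. Proposition~\ref{prop:marked} now proves Theorem~\ref{th:main}(i) in this case.

\subsection{The case of at most two stall points}\label{sec:two}
\noindent Suppose first that $m=n$. Then $\bfp=A\,(1,t,\ldots,t^n)^T$ and $\bfq=B\,(1,t,\ldots,t^n)^T$, with $A,B$ invertible. Every $\varphi$ occurs in \eqref{eq:fundam}, and the equivalences are
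\begin{equation}\label{eq:normal}
M=B\,S(\varphi)\,A^{-1},\qquad\varphi\in\PGL_2(\Kb),
\end{equation}
where row $i$ of $S(\varphi)$ lists the coefficients of $(at+b)^i(ct+d)^{n-i}$.

Now let $m>n$. Reparametrize each curve so that its stall points lie in $\{0,\infty\}$. This needs at most one square root for each curve, and $\tO(nm)$ operations. The square roots are adjoined formally. If a nonzero zero divisor is ever met, it reveals that one of them was already available, and we start again with that value.

The Wronskian $W_\bfp$ is now a monomial, so $\sum\alpha_i=\sum\beta_i$ by \eqref{eq:orders}. The subspaces of $V$ given by $\ord_0\ge\alpha_i$ and by $\deg\le\beta_i$ have dimensions $n+1-i$ and $i+1$, so they share a nonzero element. Hence $\alpha_i\le\beta_i$ for all $i$. Equality must hold throughout, and the shared element is a multiple of $t^{\alpha_i}$. Applying this to both curves, we read off
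\[
\bfp=A\,(t^{\alpha_0},\ldots,t^{\alpha_n})^T,\qquad\bfq=B\,(t^{\gamma_0},\ldots,t^{\gamma_n})^T,
\]
where $A,B$ are invertible and both sequences of exponents increase from $0$ to $m$.

Since $m>n$, equation \eqref{eq:orders} gives $\ord_0W_\bfp>0$ and $\deg W_\bfp<N$. So both $0$ and $\infty$ are stall points of $\bfp$, and likewise of $\bfq$. The M\"obius transformation of an equivalence is therefore $bt$ or $b/t$, with $b\ne0$. Substituting in \eqref{eq:fundam}, we find that the equivalences are exactly
\begin{equation}\label{eq:monomial}
\begin{aligned}
M&=B\diag(b^{\gamma_0},\ldots,b^{\gamma_n})\,A^{-1}&&\text{if }\gamma_i=\alpha_i\text{ for all }i,\\
M&=B\diag(b^{\gamma_0},\ldots,b^{\gamma_n})\,R\,A^{-1}&&\text{if }\gamma_i=m-\alpha_{n-i}\text{ for all }i,
\end{aligned}
\end{equation}
where $b\ne0$ is arbitrary and $R$ reverses the order of the coordinates. If neither condition holds, we return $P=1$. This completes the proof of Theorem~\ref{th:main}(i).

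\subsection{Isometries}\label{sec:isometries}
\noindent Let $K\subset\RR$ and $\Kb=\CC$, and let $\bfx,\bfy$ be the affine forms of $\bfp,\bfq$. The real points of both curves are Zariski dense. So an isometry of $\RR^n$ maps one real curve onto the other exactly when it is an equivalence. By a \emph{complex isometry} we mean a map $\bfx\mapsto Q\bfx+\bfr$ of $\CC^n$ with $Q^TQ=\mathrm{Id}$.

Let $G_0=1$, and let $G_j$ be the Gram determinant of $\bfx',\ldots,\bfx^{(j)}$ for the standard bilinear form. The squares of the Frenet curvatures are
\[
k_j:=\frac{G_{j-1}G_{j+1}}{G_1G_j^2},\qquad j=1,\ldots,n-1.
\]
They are well defined, because the Gram matrix of $\bfx',\ldots,\bfx^{(n)}$ is positive definite at every real $t$ with $p_0(t)W_\bfp(t)\ne0$. A complex isometry does not change $G_j$, and a change of parameter $\varphi$ replaces it by $(\varphi')^{j(j+1)}(G_j\circ\varphi)$. Hence the $k_j$ are invariant under complex isometries and commute with changes of parameter.

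By the Cauchy--Binet formula, $p_0^{2j+2}G_j$ is a sum of squares of Wronskians of $j+1$ components of $\bfp$. It is thus a polynomial of degree at most $2(j+1)m$. At an integer with $p_0W_\bfp\ne0$, Gaussian elimination without pivoting gives all the $G_j$ in $O(n^3)$ operations. Interpolating from $O(nm)$ such integers, we find all the $k_j$ with $\tO(n^4m)$ operations. They have degree $O(nm)$.

Suppose that all $k_j$ are constant for $\bfx$. By the fundamental theorem of Frenet curves, the curvatures, as functions of arc length, determine an arc up to isometry. An isometry that takes an arc of one irreducible curve into another maps the first curve onto the second. Sliding an arc along $\CCC_1$, we see that $\CCC_1$ has infinitely many symmetries. Moreover, $\CCC_2$ is congruent to $\CCC_1$ exactly when it has the same constants $k_j$.

Otherwise, let $I$ be a nonconstant $k_j$ of $\bfx$, and let $J$ be the corresponding function of $\bfy$. If $J$ is constant, there is no isometry. If it is not, then every complex isometry from $\CCC_1$ to $\CCC_2$ is marked, and we apply Proposition~\ref{prop:marked}. A projectivity $M$ is a complex isometry exactly when
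\[
M_{01}=\cdots=M_{0n}=0,\qquad L^TL=M_{00}^2\,\mathrm{Id},\qquad\text{where } L:=(M_{ij})_{1\le i,j\le n}.
\]
Replace $P$ by its gcd with these $O(n^2)$ equations, evaluated at $M(b)$. This gives a univariate description of the complex isometries, with $\tO(n^4m)$ operations. Taking $\bfy=\bfx$ shows that the complex isometries preserving $\CCC_1$ form a finite group.

It remains to show that every complex isometry $f(\bfx)=Q\bfx+\bfr$ from $\CCC_1$ to $\CCC_2$ is real. The curves are defined over $\RR$, so the conjugate map $\bar f$ also takes $\CCC_1$ to $\CCC_2$. Hence $g:=\bar f^{-1}\circ f$ preserves $\CCC_1$ and has finite order. Its linear part $\bar Q^{-1}Q=\bar Q^{T}Q$ is Hermitian and positive definite. Having finite order, this matrix is the identity. Then $g$ is a translation of finite order, so $g$ is trivial and $f=\bar f$. Therefore all roots of $P$ are real, which proves Theorem~\ref{th:main}(ii).

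\subsection{Other groups and binary forms}\label{sec:groups}
\noindent We now prove Theorem~\ref{th:main}(iii). By linear algebra, write $\bfp=A\hat\bfp$ and $\bfq=B\hat\bfq$, where the matrices $A,B$ have independent columns and $\hat\bfp,\hat\bfq$ are nondegenerate. If the spans of the two curves have different dimensions, there is no equivalence. Otherwise let $r$ be their common dimension. We find all equivalences $\hat M$ from $\hat\bfp$ to $\hat\bfq$ by part (i), or by \eqref{eq:normal} when $r=1$.

Such an $\hat M$ is induced by an element of $H$ if and only if $MA=B\hat M$ for some matrix $M$ representing an element of $H$. By quantifier elimination over algebraically closed fields, this condition is a Boolean combination of finitely many polynomial equations $h(A,B,\hat M)=0$ over $K$. These equations depend only on $H$ and $r$, so they are computed once, independently of the curves.

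For a univariate description, each equation selects the roots of the divisor $\gcd\big(P,h(A,B,\hat M(b))\big)$ of $P$. Intersections, unions and complements are computed by gcds, least common multiples and exact divisions. For a family \eqref{eq:monomial}, each equation becomes a polynomial in $b$ of degree $O(m)$. The same operations then give a polynomial of degree $O(m)$ whose set of nonzero roots, or the complement of this set, consists of the admissible $b\ne0$. For \eqref{eq:normal}, we obtain conditions of bounded size on $\varphi$. In each case the cost is $\tO(m)$, and the proof of Theorem~\ref{th:main} is complete.

Part (iii) includes affine maps and similarities. It also includes conformal maps, after stereographic projection to a sphere, and projective equivalences of rational families of lines, after the Pl\"ucker embedding. Finally, the method gives a worst-case bound for the problem studied in \cite{LRS}, in characteristic zero.

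\begin{corollary}\label{cor:forms}
Let $F,G$ be binary forms of degree $N$ over $K$, each with at least three distinct roots. A univariate description of all $\varphi$ for which $G^\varphi$ is proportional to $F$ can be computed with $\tO(N)$ operations.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:marked} to $\bfp=\bfq=(1,t)^T$, with markings $(I_F,\omega_F/I_F')$ and $(I_G,\omega_G/I_G')$. By \eqref{eq:covariance}, $\varphi$ is marked exactly when $F$ and $G^\varphi$ have the same $I$ and the same $\omega$. This holds if the two forms are proportional. Conversely, $I$ and $\omega$ determine $\rho=\omega^2/I$, then $\eta=(\omega-\rho'/\rho)/4$, and hence the form up to a constant factor.
\end{proof}

\section{Examples and performance}\label{sec:examples}

\subsection{An example: halving the degree}
\noindent Let $\bfx=(t^4,t^6+t^2)$. The algorithm of Theorem~\ref{th:compare} starts from $v=t^4$, with $D=4$. The parameter value $1$ gives $\xi=2$ and $\zeta=1$, and
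\[
\gcd(t^6+t^2-2,\ t^4-1)=t^2-1
\]
has degree $D/2$. Step \eqref{eq:step} replaces $v$ by
\[
T(t^6+t^2-2,\ t^4-1)=\frac{1}{4(t^2-1)} .
\]
Both components of $\bfx$ are functions of the new $v$, so the next round stops. The result is $\bfz=(u^2,u^3+u)$ with $u(t)=1+1/(4t)$.

\subsection{An example: projective symmetries of the folium}
\noindent Let $\bfp=\bfq=(1+t^3,t,t^2)^T$. The Wronskian is $2(1+t^3)$, so there are three stall points, and
\[
\rho=\frac{2t}{(1+t^3)^2},\qquad\omega=\frac{1-t^3}{t(1+t^3)},\qquad I=\frac{(1-t^3)^2}{2t^3}.
\]
The span of the components of $\bfp$ is preserved by $t\mapsto\varepsilon t$ and $t\mapsto\varepsilon/t$ for $\varepsilon^3=1$. Since $I$ has degree six, the whole signature is a function of $I$, and the algorithm stops with $v=w=I$. For $t_0=2$, equations \eqref{eq:P} and \eqref{eq:Deltac} give
\[
P(b)=(b^3-8)(8b^3-1),\qquad\Delta(b)=\frac{63\,b^4}{16(b^6-1)} .
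\]
If $b^3=8$, then $\Delta=b/2$, $c=0$ and $\varphi_b(t)=bt/2$. If $8b^3=1$, then $\Delta=-b/2$, $c=1/2$ and $\varphi_b(t)=2b/t$. So the folium has six projective symmetries. The real roots $b=2$ and $b=1/2$ give the identity and the reflection that exchanges the two affine coordinates.

\subsection{Performance}
\noindent Our bounds count field operations, and we have not implemented the algorithms. Over $\QQ$, the size of the coefficients matters as well. The growth does not compound from one round of Theorem~\ref{th:compare} to the next. Indeed, up to its normalizing constant, each new $v$ or $w$ is a partial fraction of $1/(x_i-\xi)$ or $1/(y_i-\xi)$, where $\xi$ is the value of $x_i$ at an integer of size $O(N)$. The previous round only selects the factor of the denominator. We do not claim a quasi-linear bound on the number of bit operations.

\section{Conclusion}\label{sec:conclusion}
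\noindent In any fixed dimension, the equivalences between two rational curves can be computed deterministically with a quasi-linear number of field operations. This holds for the projective group and for each of its algebraic subgroups, whether or not the parametrizations are proper. For isometries, counting the equivalences does not even require real root isolation. We have not tried to minimize the factor $n^4$, and the optimal dependence on the dimension remains open. So does the case of positive characteristic, where the normalization (T3) and Lemma~\ref{lem:signature} would both need replacements.

\end{document}
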